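\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ls}{\operatorname{lim\,sup}^*}

\begin{document}
\title[Homogenization and Its Failure for Non-KPP Reactions]{Homogenization and Its Failure for Non-KPP Reactions in Temporally Mixing Environments}
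\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure homogenization for reaction-advection-diffusion equations with monostable reactions that need not be KPP, in space-time stationary environments that are mixing in time. The dimension and the bounded drift are arbitrary, and no rate of mixing is needed. For the Laplacian and reactions $g(t,x,\omega)u^p(1-u)$, the answer depends on $p$. Homogenization always holds if $p\le\frac{d+1}{d-1}$. If $d\ge3$, it can fail for each $p>\frac d{d-2}$, and for ignition reactions, even under exponential mixing.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

We consider the large scale behavior of solutions $0\le u\le1$ to
\begin{equation}\label{eq}
u_t=\cL_\omega u+f(t,x,u,\omega),\qquad
\cL_\omega u:=\sum_{i,j=1}^dA_{ij}(t,x,\omega)u_{x_ix_j}+b(t,x,\omega)\cdot\nabla u,
\end{equation}
where $x\in\R^d$ and $\omega$ belongs to a probability space $(\Omega,\cF,\PP)$. The functions $u^\eps(t,x):=u(t/\eps,x/\eps)$ solve
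\begin{equation}\label{eqe}
u^\eps_t=\cL^\eps_\omega u^\eps+\eps^{-1}f(t/\eps,x/\eps,u^\eps,\omega),
\end{equation}
where $\cL_\omega^\eps$ has coefficients $(\eps A,b)(t/\eps,x/\eps,\omega)$. Homogenization means here that $u^\eps$ converges to the characteristic function of a deterministic space-time set, locally uniformly away from its boundary. We use the mixing condition of Zhang and Zlato\v s \cite{ZZ}.

\begin{definition}
The environment $H:=(A,b,f)$ is {\it space-time stationary} if $H(z,\Upsilon_{z'}\omega)=H(z+z',\omega)$ for a measure-preserving action $\{\Upsilon_z\}_{z\in\R^{d+1}}$ on $\Omega$. Let $\cF_t^-$ and $\cF_t^+$ be generated by the values of $H$ at times $\le t$ and $\ge t$, and put
\[
\phi(s):=\sup\big\{|\PP[F|E]-\PP[F]| : t\in\R,\ E\in\cF_t^-,\ F\in\cF^+_{t+s},\ \PP[E]>0\big\}.
\]
\end{definition}

Our standing hypothesis is the following.
\begin{itemize}
\item[{\bf(H)}] For some $M\ge1$, the symmetric matrix $A$ satisfies $M^{-1}I\le A\le MI$, we have $|b|\le M$, and $f$ is $M$-Lipschitz in $u$ and vanishes at $u=0,1$. For each $\omega$, $A$ is uniformly continuous and $b,f$ are continuous. Finally, $H$ is space-time stationary and $\lim_{s\to\infty}\phi(s)=0$.
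\end{itemize}
Continuity only serves to ensure well-posedness and measurability. We write
\[
f_0(u):=\inf_{t,x,\omega}f(t,x,u,\omega),\qquad a(t,x,\omega):=f_u(t,x,0,\omega).
\]

\begin{definition}\label{Dm}
We call $f$ {\it monostable} if $f_0>0$ on $(0,1)$, the derivative $a$ exists, and for each $\delta>0$ there is $\sigma\in(0,\frac12)$ such that for all $(t,x,\omega)$ the quotient
\[
\frac{f(t,x,u,\omega)-f(t,x,v,\omega)}{u-v}
\]
is within $\delta$ of $a(t,x,\omega)$ when $0\le v<u\le\sigma$, and is at most $\delta$ when $1-\sigma\le v<u\le1$.
\end{definition}

The last condition holds whenever $f_u$ has a uniform modulus of continuity in $u$. The KPP inequality $f\le au$ is not assumed.

The closest earlier result is \cite[Theorem 1.3]{ZZ}. It concerns KPP reactions with $\inf a>0$ and drifts with $\|b\|_\infty^2<4\lambda\inf a$, where $A\ge\lambda I$. It gives homogenization in probability if $\phi(s)\to0$, and almost surely if $\phi$ decays algebraically. The limit is $\chi_{G+t\mathcal S}$, with $G$ the initial support and $\mathcal S$ a convex Wulff shape. The proof finds $\mathcal S$ through a non-autonomous subadditive theorem \cite{ZZsub}, and then superposes localized solutions through virtual linearity \cite{Zlin}; see \cite{Zper} for time-periodic media. The second step is specific to KPP reactions. Without it one must treat planar fronts, which have no evident subadditive structure.

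For non-KPP reactions in several dimensions, homogenization was proved in periodic media \cite{AG,LZ}, and for time-independent random ignition reactions \cite{LZ,ZZign}. The latter results rely on the bounded width of fronts, which holds for $d\le3$ and can fail for $d\ge4$ \cite{Zwid}. The limiting Hamiltonian need not be convex in these problems. For non-convex Hamilton-Jacobi equations, ergodicity alone does not imply homogenization \cite{Zil}.

To state our main result, let $c^*:\R^d\to\R$ be Lipschitz and positively 1-homogeneous, and let $G\ne\emptyset,\R^d$ be open. Let $U$ be the viscosity solution of
\begin{equation}\label{HJ}
U_t=c^*(-\nabla U)
\end{equation}
with initial value $U_0(x):=\dist(x,G^c)-\dist(x,G)$, and put $\Theta^G:=\{(t,x):t>0,\ U(t,x)>0\}$. This is the set swept out when $G$ moves with normal velocity $c^*$.

\begin{theorem}\label{T1}
Assume (H), let $f$ be monostable, and assume one of the following.
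\begin{itemize}
\item[(a)] $\inf a>0$.
\item[(b)] $\cL_\omega=\Delta$, $a\equiv0$, and either $d=1$ or $\liminf_{u\to0}u^{-\frac{d+1}{d-1}}f_0(u)>0$.
\end{itemize}
Then there is a deterministic $c^*$ as above such that the following holds for almost all $\omega$. Let $G\neq\emptyset,\R^d$ be open, $\theta\in(0,1)$, $\{y_\eps\}\subseteq\R^d$ bounded, and $0\le\rho(\eps)\to0$ as $\eps\to0$. If $u^\eps$ solves \eqref{eqe} and
\[
\theta\chi_{\{U_0>\rho(\eps)\}}\le u^\eps(0,\cdot+y_\eps)\le\chi_{\{U_0\ge-\rho(\eps)\}},
\]
then $u^\eps(t,x+y_\eps)\to\chi_{\Theta^G}(t,x)$ locally uniformly on $([0,\infty)\times\R^d)\setminus\partial\Theta^G$.
\end{theorem}

{\it Remarks.} 1. Case (a) removes three hypotheses from \cite[Theorem 1.3(i)]{ZZ}: the KPP inequality, the bound on the drift, and the rate of mixing. That theorem is recovered in the remark at the end of Section \ref{S4}.

2. Case (b) includes the reactions $g(t,x,\omega)u^2(1-u)$ for $d\le3$, with $g$ between positive constants. It goes past the Fujita exponent $1+\frac2d$, above which small localized solutions die out \cite{Fuj,AW}.

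\smallskip
One would like to have Theorem \ref{T1} for all monostable reactions, and for ignition reactions (which vanish near $u=0$). This is false.

\begin{theorem}\label{T2}
Let $d\ge3$, $p>\frac d{d-2}$, and $\theta\in(0,1)$. Let $f_1$ be Lipschitz on $[0,1]$, with $0\le f_1(u)\le u^p$, $f_1(1)=0$, and $f_1(\theta)>0$. There is a space-time stationary Lipschitz field $g$, bounded above and below by positive constants and with exponentially decaying $\phi$, such that the following holds almost surely. If
\[
u_t=\Delta u+g(t,x,\omega)f_1(u),\qquad\theta\chi_{\{x_1<0\}}\le u(0,\cdot)\le\chi_{\{x_1<0\}},
\]
then each open ball $B$ in the cone $\cO:=\{(t,x):x_1>3t,\ |x|<6t\}$ satisfies
\[
\lim_{\eps\to0}\inf_Bu^\eps=0\qquad\text{and}\qquad\liminf_{\eps\to0}\sup_Bu^\eps\ge\theta.
\]
\end{theorem}

{\it Remarks.} 1. For $\cL_\omega=\Delta$ and $f=gu^p(1-u)$, homogenization thus always holds if $1\le p\le1+\frac2{d-1}$, and can fail if $d\ge 3$ and $p>1+\frac2{d-2}$. In particular, $p=1$ is the only exponent that works in all dimensions.

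2. We do not settle the exponents between these two values (this includes $p>3$ when $d=2$). Also, Theorem \ref{T2} rules out locally uniform convergence, but not convergence in $L^1_{\rm loc}$.

\smallskip
The proof of Theorem \ref{T1} uses no subadditive theorem for the nonlinear equation. We define $c^*(e)$ as the largest speed that planar fronts in direction $e$ attain almost surely. Where $c^*$ is differentiable, a shallow bump on a front lasts for a long time. Hence overshoots that occur with non-vanishing probability would accumulate and raise the almost sure speed, which is impossible. In Theorem \ref{T2}, small hot spots outrun the front along coalescing random walks and become too sparse to ignite the medium.

Several of our tools are adapted from other work. Planar speeds were obtained without subadditivity, by concentration estimates, in \cite{GG,AC}. The passage from planar to general fronts follows \cite{BS,LZ}. Our path counting comes from the theory of greedy lattice animals \cite{CGGK,Mar}. Lemma \ref{Llin} is a version of known results on quenched Lyapunov exponents in dynamic media \cite{KV,NX,CDRRS}.

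\smallskip
{\bf Organization of the Paper.} Section \ref{S2} collects basic estimates. In Section \ref{S3} we construct $c^*$ for any reaction with a stable state $1$, including ignition and bistable ones. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Basic Estimates and a Bound on Rare Defects}\label{S2}

Solutions are defined by Duhamel's formula and the evolution operator of $\partial_t-\cL_\omega$ \cite{SV}. They are strong solutions at positive times and obey the comparison principle. We denote by $C$ constants that may change from line to line, and put $N:=4dM+1$.

Let $w$ be bounded and satisfy $w_t\le\cL_\omega w+Vw$ with $|V|\le M$. For $\alpha,k\ge0$, comparison with $\alpha e^{2dM(1+k^2)t}\sum_{i,\pm}e^{\pm k\sqrt d\,(y_i-x_i)}$ gives
\begin{equation}\label{exp}
w(s,\cdot)\le\alpha e^{k|\cdot-x|}\quad\Longrightarrow\quad w(s+t,x)\le2d\alpha e^{2dM(1+k^2)t}.
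\end{equation}
This applies to the difference of a subsolution $v$ and a solution $u$ of \eqref{eq}, so
\begin{equation}\label{fs}
v(s,\cdot)\le u(s,\cdot)\text{ on }B_{Nt}(x)\quad\Longrightarrow\quad v(s+t,x)\le u(s+t,x)+2de^{-t}.
\end{equation}
If $w\ge0$ solves $w_t=\cL_\omega w+Vw$ after time $s-1$, with $|V|\le M$, then iteration of the parabolic Harnack inequality \cite[Corollary 7.42]{Lie} yields
\begin{equation}\label{har}
w(t,x)\ge w(s,y)\exp\Big(-C(t-s)-C\frac{|x-y|^2}{t-s}\Big)\qquad\text{for }t\ge s+1.
\end{equation}
This holds for $w=u$ and for $w=1-u$.

Given $\vartheta\in(0,1)$, let $\zeta(x):=(|x|^{-d}-1)_+$ where this is at most $\vartheta$. Extend $\zeta$ smoothly to the remaining ball, with values in $[\vartheta,1]$ and with $\zeta=1$ near $0$. Then $\Delta\zeta\ge|\nabla\zeta|+\zeta-K_0\chi_{\{\zeta\ge\vartheta\}}$ on $B_1$ for some $K_0$. So if $\cL_\omega=\Delta$ and $f\ge0$, then
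\begin{equation}\label{bump}
\lambda(t)\,\zeta\big((x-\gamma(t))/R\big)
\end{equation}
is a subsolution of \eqref{eq}, provided $|\gamma'|\le R^{-1}$, $\lambda'\le\lambda R^{-2}$, and on its support we have $f\ge K_0\lambda R^{-2}$ for all $u\in[\vartheta\lambda,\lambda]$.

We also use the local comparison principle for $U_t=F(\nabla U)$ with $F$ Lipschitz (see \cite{Bar}). If $U$ is an upper semicontinuous subsolution and $U'$ a lower semicontinuous supersolution, then $(U-U')(t,x)$ is at most the maximum of $(U-U')(0,\cdot)$ over the closed ball with center $x$ and radius $t\operatorname{Lip}F$.

The next lemma says that no path can collect many rare events. Let $E$ be an event determined by $H$ on $[0,T]\times\R^d$. For $(i,z)\in\Z^{d+1}$, let $\xi_{i,z}(\omega):=0$ if $\Upsilon_{((i-1)T,Tz)}\omega\in E$, and $\xi_{i,z}(\omega):=1$ otherwise.

\begin{lemma}\label{Lpath}
For any $R,\delta>0$ there is $\pi(R,\delta)>0$ with the following property. If $\max\{\phi(T),\PP[E^c]\}\le\pi(R,\delta)$, then almost surely we have for all large $n$,
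\[
\sum_{i=k-n+1}^k\big(\xi_{i,z_i}-\delta(|z_i-z_{i-1}|-R)_+\big)\le\delta n
\]
whenever $z_{k-n},\dots,z_k\in\Z^d$ and $|k|,|z_k|\le n^2$.
\end{lemma}

\begin{proof}
Let $S:=\sum_{z\in\Z^d}e^{-(|z|-R)_+}$, $\lambda:=\delta^{-1}(1+\log2S)$, and $\pi:=e^{-2\lambda}$. Fix a path. Given the earlier variables whose time indices have the parity of $i$, the probability that $\xi_{i,z_i}=1$ is at most $2\pi$. The Cauchy-Schwarz inequality, applied to the even and odd terms, gives
\[
\E\exp\Big(\lambda\sum_i\xi_{i,z_i}\Big)\le(1+2\pi e^{2\lambda})^{n/2}\le2^n.
\]
We now use Markov's inequality and $\lambda\delta\ge1$, and sum over all paths with given $(k,z_k)$. The claim fails for one of them with probability at most $(2Se^{-\lambda\delta})^n=e^{-n}$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

\section{Deterministic Front Speeds for General Reactions}\label{S3}

In this section we assume only (H) and that $f_0>0$ on $(\theta_0,1)$ for some $\theta_0\in[0,1)$. Solutions of $y'=f_0(y)$ are subsolutions of \eqref{eq}. So for each $\theta>\theta_0$, \eqref{fs} gives
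\begin{equation}\label{one}
u(s,\cdot)\ge\theta\text{ on }B_{Nt}(x)\quad\Longrightarrow\quad u(s+t,x)\ge1-o(1)\quad\text{as }t\to\infty,
\end{equation}
uniformly in $u,s,x,\omega$.

Fix $\theta_0<\theta_1<\theta_2<1$. For $e\in\Sp$ and $s,m\in\R$, let $v^\eps_{e,s,m}$ solve \eqref{eqe} after time $s$, with value $\theta_1\chi_{\{x\cdot e<m\}}$ at that time. Call $c$ {\it admissible} for $e$ if almost surely, for all $s,m$,
\[
\lim_{\eps\to0}v^\eps_{e,s,m}=1\quad\text{locally uniformly on }\{t>s,\ x\cdot e<m+c(t-s)\}.
\]
By \eqref{one} and \eqref{fs}, $-N$ is admissible and no $c>N$ is. Let $c^*(e)$ be the supremum of the admissible numbers. It is admissible itself. We extend $c^*$ to $\R^d$ by positive 1-homogeneity.

This function is Lipschitz. Indeed, let $x\cdot e'<m'+(c^*(e)-N|e-e'|)(t-s)$ with $t>s$. Take $m$ and $R$ slightly larger than $x\cdot e-c^*(e)(t-s)$ and $N(t-s)$. Then $\{y\cdot e<m\}\cap B_R(x)\subseteq\{y\cdot e'<m'\}$, so \eqref{fs} gives $v^\eps_{e',s,m'}\ge v^\eps_{e,s,m}-o(1)$ near $(t,x)$. Hence $c^*(e')\ge c^*(e)-N|e-e'|$.

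From now on $\eps_j\to0$, and $u_j$ denotes a solution of \eqref{eqe} with $\eps=\eps_j$. The {\it invaded set} $\cI$ of $\{u_j\}$ is the open set of points near which $u_j\to1$ uniformly. We fix a countable dense set $Q\subseteq\Sp$.

\begin{lemma}\label{Llow}
Almost surely, the following holds for all $\{u_j\}$ defined for $t\ge s$, all open $G$, and all $\theta>\theta_0$. Assume that on each compact subset of $G$ we have $u_j(s,\cdot)\ge\theta$ for large $j$. If $\Phi$ is a continuous subsolution of \eqref{HJ} for $t\ge s$ and $\{\Phi(s,\cdot)>0\}\subseteq G$, then $\{t>s,\ \Phi>0\}\subseteq\cI$.
\end{lemma}

\begin{proof}
We work on the event that the convergence defining $c^*(e)$ holds for all $e\in Q$. By \eqref{one}, the set $\cI\cup(\{s\}\times G)$ is relatively open in $\{t\ge s\}$. It suffices to show that its characteristic function is a supersolution of \eqref{HJ}, since we can then compare it locally with a small multiple of $\Phi$.

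Let $\chi_\cI-\varphi$ have a local minimum at $z_0=(t_0,x_0)$, with $\varphi\in C^1$ and $\varphi(z_0)=0$. Put $\tau:=\varphi_t(z_0)$ and $p:=-\nabla\varphi(z_0)$, and assume $\tau<c^*(p)$. Then $(\tau,p)\ne0$, so $z_0\notin\cI$, and $\{\varphi>0\}\subseteq\cI$ near $z_0$. There are $e\in Q$ and $c<c^*(e)$ such that for small $h>0$,
\[
\varphi(t_0-h,\cdot)>0\quad\text{on }\{(x-x_0)\cdot e\le-ch\}\cap\overline{B_{2Nh}(x_0)}.
\]
If $p\neq0$, take $c\in(\tau/|p|,c^*(p/|p|))$ and $e$ close to $p/|p|$. If $p=0$, then $\tau<0$ and any choice works. Now \eqref{fs} gives $u_j\ge v^{\eps_j}_{e,t_0-h,x_0\cdot e-ch}-o(1)$ near $z_0$. So $z_0\in\cI$, a contradiction.
\end{proof}

We next give a finite size criterion for admissibility. Let
\[
E_T(e,c):=\big\{v^1_{e,0,x\cdot e-cT}(T,x)\ge\theta_2\text{ for all }x\in B_{dT}\big\}.
\]
Monotonicity in $m$ and compactness show that
\begin{equation}\label{easy}
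\lim_{T\to\infty}\PP[E_T(e,c)]=1\qquad\text{if }c<c^*(e).
\end{equation}
We abbreviate $\pi(\delta):=\pi(N+d,\delta)$.

\begin{lemma}\label{Lcrit}
If $\limsup_{T\to\infty}\PP[E_T(e,c)]>1-\pi(\frac12)$, then $c\le c^*(e)$.
\end{lemma}

\begin{proof}
Assume $c>c^*(e)$. Pick $c_1<c^*(e)$ and $\delta>0$ such that $\bar c:=\frac12(c+c_1)-2N\delta>c^*(e)$. By \eqref{easy}, there are arbitrarily large $T$ for which Lemma \ref{Lpath} applies both to $E_T(e,c)$ with $\frac12$ and to $E_T(e,c_1)$ with $\delta$. Fix such a large $T$, and denote the two families of indicators by $\xi$ and $\xi'$.

Let $u:=v^1_{e,s/\eps,m/\eps}$ and $k_0:=\lceil s/(\eps T)\rceil+1$. Suppose $u(iT,x_i)<\theta_1$ with $i>k_0$, and let $z_i:=\lfloor x_i/T\rfloor$. By \eqref{one}, there is $x_{i-1}\in B_{NT}(x_i)$ with $u((i-1)T,x_{i-1})<\theta_1$. If $\xi_{i,z_i}=0$, we can choose it with $(x_i-x_{i-1})\cdot e\ge cT$, because otherwise \eqref{fs} would give $u(iT,x_i)\ge\theta_2-2de^{-T}\ge\theta_1$. The same holds for $\xi'$ and $c_1$. Since $c_1\le N$, in all cases we can arrange that
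\[
(x_i-x_{i-1})\cdot e\ge\big(c-(c-c_1)\xi_{i,z_i}-2N\xi'_{i,z_i}\big)T.
\]
Start from any $(k,x_k)$ with $u(kT,x_k)<\theta_1$ and iterate down to $k_0$, where \eqref{one} gives $x_{k_0}\cdot e\ge m/\eps-2NT$. If $\eps(kT,x_k)$ lies in a given compact subset of $\{t>s\}$ and $\eps$ is small, Lemma \ref{Lpath} yields
\[
x_k\cdot e\ge m/\eps-2NT+\bar c\,(k-k_0)T.
\]
So on each compact subset of $\{t>s,\ x\cdot e<m+\bar c(t-s)\}$, we have $v^\eps_{e,s,m}\ge\theta_1$ at the times in $\eps T\Z$ when $\eps$ is small. The exceptional null set does not depend on $s,m$. By \eqref{one}, $\bar c$ is admissible, a contradiction.
\end{proof}

We can now show that no macroscopic region ahead of the front gets invaded.

\begin{theorem}\label{T3}
For each $e\in\Sp$, $m\in\R$, and open ball $B\subseteq\{t>0,\ x\cdot e>m+c^*(e)t\}$,
\[
\lim_{\eps\to0}\PP\Big[\inf_Bv^\eps_{e,0,m}\ge\theta_2\Big]=0.
\]
\end{theorem}

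\begin{proof}
Assume the contrary. By scaling and stationarity, we may move the center of $B$ to $(1,0)$, and then $m<-c^*(e)$. Truncate the initial datum using \eqref{fs}. We obtain a compact $D\subseteq\{x\cdot e<-c^*(e)\}$, numbers $r,p_0>0$, and $\eps_j\to0$ such that the following event $F_j$ has probability at least $2p_0$: the solution of \eqref{eqe} with $\eps=\eps_j$ and initial value $\theta_1\chi_D$ is at least $\theta_1$ on $\{1\}\times B_r$.

The direction $e$ now enters only through the condition on $D$, which is open in $e$. By Rademacher's theorem, and after decreasing $r$, we may therefore assume that $c^*$ is differentiable at $e$ and
\[
D\subseteq\{x\cdot e<-c^*(e)-2r\}.
\]
Let $q:=\nabla c^*(e)$. By homogeneity, $q\cdot e=c^*(e)$ and $c^*(p)=q\cdot p+o(|p-e|)$ as $p\to e$.

Let $K$ be a large integer, and let $Y$ be an $\frac r2$-net of $\overline{B_{2Kd}}$ with at most $CK^d$ points. For $y\in Y$ and $1\le k<K$, put $y_k:=y-(2K-2k-1)q$. Say that {\it attempt $(y,k)$ succeeds} if $\Upsilon_{(2k,y_k)/\eps_j}\omega\in F_j$. Let $F'_j$ be the event that for each $y\in Y$ some attempt succeeds. Attempts with different $k$ are separated by unscaled time $1/\eps_j$, and $\phi(1/\eps_j)\le p_0$ for large $j$. So we can fix $K$ such that
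\[
\liminf_j\PP[F_j']\ge1-CK^d(1-p_0)^{K-1}>1-\pi(\tfrac12).
\]
Take $\psi\in C_c^\infty(B_{r/2})$ with $\psi(0)=1$. By differentiability, there is $\eta\in(0,r)$ such that
\begin{equation}\label{dif}
c^*(p)\ge q\cdot p-\frac\eta{4K}\qquad\text{when }|p-e|\le\eta\|\nabla\psi\|_\infty.
\end{equation}
Let $c:=c^*(e)+\frac\eta{8K}$. We claim that almost surely, $F_j'\setminus E_{2K/\eps_j}(e,c)$ occurs for only finitely many $j$. This contradicts Lemma \ref{Lcrit} and so proves the theorem.

Suppose it occurs along a subsequence. Then there are $x_j\in B_{2Kd}$ such that $u_j:=v^{\eps_j}_{e,0,x_j\cdot e-2Kc}$ satisfies $u_j(2K,x_j)<\theta_2$. We may assume that $x_j\to\bar x$, and that a fixed attempt $(y,k)$ with $|y-\bar x|\le\frac r2$ succeeds for all $j$. Let $\gamma(t):=\bar x-(2K-t)q$ and $s:=2k+1$, so that $|y_k-\gamma(s)|\le\frac r2$. Admissibility of $c^*(e)$ gives
\[
\{t>0,\ (x-\gamma(t))\cdot e<-\eta/4\}\subseteq\cI.
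\]
The left side contains the compact set $\{2k\}\times(y_k+D)$. Since the attempt succeeds, comparison gives $u_j(s,\cdot)\ge\theta_1$ on $B_{r/2}(\gamma(s))$ for large $j$. Now let
\[
\Phi(t,x):=-(x-\gamma(t))\cdot e+\eta\psi(x-\gamma(t))-\frac\eta4-\frac{\eta(t-s)}{4K}.
\]
With $p:=-\nabla\Phi$ we have $\Phi_t=q\cdot p-\frac\eta{4K}\le c^*(p)$ by \eqref{dif}. Also, $\{\Phi(s,\cdot)>0\}$ lies in the union of $B_{r/2}(\gamma(s))$ and $\{(x-\gamma(s))\cdot e<-\eta/4\}$. Since $\Phi(2K,\bar x)\ge\eta/4$, Lemma \ref{Llow} gives $(2K,\bar x)\in\cI$. This contradicts $u_j(2K,x_j)<\theta_2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We now assume the hypotheses of Theorem \ref{T1}, so $\theta_0=0$ and $a\ge0$. Lemma \ref{Llow} already gives the lower bound. For the upper bound we must control the exponentially small tails of solutions, and we begin with the linearized equation. We write $\ls g_j(z):=\sup\{\limsup_jg_j(z_j):z_j\to z\}$, which is an upper semicontinuous function of $z$.

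For $z=(s,y)$ and $z'=(t,x)$ with $t\ge s$, let $\Gamma(z,z')$ be the value at $z'$ of the solution of $w_t=\cL_\omega w+aw$ with $w(s,\cdot)=\chi_{B_1(y)}$. By \eqref{exp}, for all $k\ge0$,
\begin{equation}\label{gau}
\Gamma(z,z')\le2d\exp\big(N(1+k^2)(t-s)-k(|x-y|-1)\big).
\end{equation}

\begin{lemma}\label{Llin}
There is a deterministic, concave, positively 1-homogeneous $\ell:(0,\infty)\times\R^d\to\R$ such that almost surely,
\[
\eps_j\log\Gamma(z_j/\eps_j,z_j'/\eps_j)\to\ell(z'-z)
\]
whenever $\eps_j\to0$, $z_j\to z$, $z_j'\to z'$, and $z'-z\in(0,\infty)\times\R^d$.
\end{lemma}

\begin{proof}
Let $X(z,z'):=\log\inf_{x'\in B_1(x)}\Gamma(z,(t,x'))$. Comparison gives $X(z,z'')\ge X(z,z')+X(z',z'')$. The subsolution $e^{-C(t-s)}(1-|x-y|^2)_+^2$ and \eqref{har} show that for $t-s\ge2$,
\begin{equation}\label{Xb}
-C(t-s)-C\frac{|x-y|^2}{t-s}\le X(z,z')\le M(t-s),
\end{equation}
and that $X(z,z')\le\log\Gamma(z,z')\le X(z,z'+(1,0))+C$. So it suffices to treat $X$.

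We may take $\Omega$ to be the canonical space of environments. Since $\phi(s)\to0$, each $\Upsilon_{(s,y)}$ with $s\ne0$ is then mixing. Kingman's theorem \cite{Kin} and \eqref{Xb} give a deterministic limit $\ell(\eta):=\lim_{r\to\infty}r^{-1}X(0,r\eta)$, almost surely and in $L^1$, for each $\eta\in(0,\infty)\times\R^d$. It is homogeneous and superadditive, hence concave and continuous.

For rational $\eta$ and $h>0$, the event $\{|r^{-1}X(0,r\eta)-\ell(\eta)|\le h\text{ for all }r\ge r_0\}$ has positive probability when $r_0$ is large. The multiparameter ergodic theorem \cite[Section 7.1]{JKO} shows that almost surely, each ball in $\R^{d+1}$ contains, for all small $\eps$, a point $\xi$ such that $\Upsilon_{\xi/\eps}\omega$ is in this event. Given $z,z'$ and a small $h$, pick rational $\eta_\pm$ within $\frac h4$ of $z'-z\pm(2h,0)$, and corresponding points $\xi_j^\pm$ within $\frac h4$ of $z\mp(h,0)$. Superadditivity and \eqref{Xb} then give
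\[
\ell(\eta_-)-Ch\le\eps_jX(z_j/\eps_j,z_j'/\eps_j)\le\ell(\eta_+)+Ch
\]
for large $j$. Now let $h\to0$.
\end{proof}

Put $\ell(0):=0$, and $\ell:=-\infty$ on the rest of $\{t\le0\}$. By \eqref{gau}, $\ell(t,x)\le N(1+k^2)t-k|x|$ for all $k\ge0$, so $\ell$ is upper semicontinuous on $\R^{d+1}$. From now on $\omega$ is in the full measure event on which Lemma \ref{Llin} holds and the convergence defining $c^*(e)$ holds for all $e\in Q$. In rescaled equations, $a$ stands for $a(t/\eps_j,x/\eps_j,\omega)$.

\begin{lemma}\label{Llap}
Let $0\le h_j\le e^{C(1+t+|x|)/\eps_j}$ on $[0,\infty)\times\R^d$, and let $g:=\ls\eps_j\log h_j$. Let $w_j$ solve $w_t=\cL^{\eps_j}_\omega w+\eps_j^{-1}V_jw$, where $V_j$ and $w_j(0,\cdot)$ are bounded for each $j$. Assume that $w_j(0,\cdot)\le h_j(0,\cdot)$, and that $V_jw_j\le aw_j+h_j$ wherever $t>0$ and $w_j>0$. Then
\[
\ls\eps_j\log(w_j)_+(z)\le\sup_{z'}\,[g(z')+\ell(z-z')].
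\]
\end{lemma}

\begin{proof}
Let $Z_j\ge0$ solve $Z_t=\cL_\omega^{\eps_j}Z+\eps_j^{-1}(aZ+h_j)$ with $Z_j(0,\cdot)=h_j(0,\cdot)$. The maximum principle gives $w_j\le Z_j$. Let $z_j=(t_j,x_j)\to z$. By Duhamel's formula,
\[
Z_j(z_j)\le\sum_{y\in\eps_jd^{-1}\Z^d}\Big(I_j(0,y)+\frac1{\eps_j}\int_0^{t_j}I_j(s,y)\,ds\Big),
\]
where $I_j(s,y):=\Gamma((s,y)/\eps_j,z_j/\eps_j)\sup_{B_{\eps_j}(y)}h_j(s,\cdot)$. By \eqref{gau} with a large $k$, the terms with $|y|>R$ contribute at most $e^{(C-R)/\eps_j}$, and $R$ is arbitrary. The other terms have total weight polynomial in $1/\eps_j$. So by compactness it suffices to note that $\limsup\eps_j\log I_j(z_j')\le g(z')+\ell(z-z')$ whenever $z_j'\to z'$. This follows from Lemma \ref{Llin}, or from \eqref{gau} if $z$ and $z'$ have the same time coordinate.
\end{proof}

Taking $V_j=a$, $w_j(0,\cdot)=1$, and $h_j=\chi_{\{t=0\}}$, we find that
\begin{equation}\label{top}
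\max_q\ell(1,q)\ge\inf a\ge0.
\end{equation}

Let $G\ne\emptyset$ be open and $\beta\in(0,\infty]$. We call $\{u_j\}$ a {\it $(G,\beta)$-sequence} if it satisfies the hypothesis of Lemma \ref{Llow} with $s=0$ and some $\theta>0$, and if for some $\rho_j\to0$,
\[
u_j(0,x)\le\exp\big(-\beta(\dist(x,G)-\rho_j)/\eps_j\big)\qquad\text{when }\dist(x,G)>\rho_j.
\]
Let $\Sigma$ be the closure of $\{\ls u_j>0\}$ in $[0,\infty)\times\R^d$. Then $u_j\to0$ locally uniformly off $\Sigma$. By \eqref{exp} and \eqref{one}, $\Sigma\cap\{t=0\}=\{0\}\times\overline G\subseteq\overline\cI$.

The next lemma is the only place where we use (a) or (b).

\begin{lemma}\label{Lnuc}
There is a non-empty deterministic open convex cone $\cC\subseteq\{t>0\}$ with $\{\ell\ge0\}\subseteq\overline\cC$ and the following property. If $\{u_j\}$ is a $(G,\beta)$-sequence, $z_j\to z$, and $\liminf u_j(z_j)>0$, then $z+\cC\subseteq\cI$.
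\end{lemma}

\begin{proof}[Proof in case (a)]
Let $\cC:=\{\ell>0\}$. By \eqref{top} and concavity, it is non-empty and its closure is $\{\ell\ge0\}$. Since $\{0\}\times\overline G\subseteq\overline\cI$, it suffices to consider $z$ with a positive time coordinate. Fix $(1,q)\in\cC$ and $\delta\in(0,\ell(1,q))$, and take $\sigma$ from Definition \ref{Dm}.

Let $h>0$ and $z_j'\to z+h(1,q)$. We claim that if $u_j(z_j)\ge e^{-2Mh/\eps_j}$ for large $j$, then the same holds at $z'_j$. Write $z_j/\eps_j=(s-1,y)$. By \eqref{har}, the unscaled solution is at time $s$ above
\[
C^{-1}e^{-2Mh/\eps_j}e^{-\delta(t-s)}\Gamma((s,y),(t,x)).
\]
This function stays below $\sigma$ until the time of $z_j'/\eps_j$, so it is a subsolution until then. Lemma \ref{Llin} now proves the claim.

Use the claim $n$ times with $h=\tau/n$, for any $\tau>0$, and let $n\to\infty$. This shows that $\eps_j\log u_j\to0$ locally uniformly on $z+\cC$. Since $f_0(u)\ge\frac u2\inf a$ for small $u$, solutions of $y'=f_0(y)$ that start at $e^{-o(1)/\eps_j}$ tend to $1$ at time $h/\eps_j$, for each $h>0$. So \eqref{fs} gives $z+\cC\subseteq\cI$.
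\end{proof}

\begin{proof}[Proof in case (b)]
We work with unscaled solutions $u$ and use \eqref{bump} with $\vartheta=\frac12$. Taking $\lambda\equiv\frac12$ there, we find $R_0$ with the following property. If $u(s,\cdot)\ge\frac12$ on $B_{R_0}(y)$, then $u\ge\frac12$ on $(s,y)+\cC$, where $\cC:=\{|x|<t/R_0\}$. In that case we say that $u$ {\it ignites} at $(s,y)$. As $\ell(t,x)=-|x|^2/4t$, we have $\{\ell\ge0\}\subseteq\overline\cC$.

{\it Step 1: a short chain of warm points causes ignition.} Given $\sigma,\Lambda>0$, we claim that there are $n$ and $C_n$ with the following property. Let $u\ge\sigma$ at points $(t_1,x_1),\dots,(t_n,x_n)$ with $t_i\ge t_{i+1}+1$ and $t_n\ge1$, and let the polygonal line through them have length at most $\Lambda n$. Then $u$ ignites within distance $C_n$ of $(t_1,x_1)$.

Suppose it does not. Below, implicit constants are independent of $n$. By \eqref{har} for $1-u$, we have $1-u\gtrsim1$ at all points considered. By \eqref{har} for $u$, it follows that $f\gtrsim1$ on the $n$ disjoint cylinders $(t_i+1,t_i+2)\times B_1(x_i)$. Hence the integral $\mu$ of $f(t,x,u(t,x),\omega)$ over $(t_n,t_1+n^2)\times B_{(\Lambda+1)n}(x_1)$ satisfies $\mu\gtrsim n$.

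If $d\ge2$, we can improve this. For $s\in[\Lambda n+4,n^2]$, Duhamel's formula gives
\[
u(t_1+s,x)\gtrsim s^{-d/2}\,\#\{i:|x-x_i|<\sqrt s\}.
\]
The right side has integral $\gtrsim n$, and its support has measure $\lesssim ns^{(d-1)/2}$. We also have $f\gtrsim u^p$ with $p:=\frac{d+1}{d-1}$. By H\"older's inequality, the integral of $f$ over this support is $\gtrsim n^p(ns^{(d-1)/2})^{1-p}=n/s$. So $\mu\gtrsim n\log n$.

Duhamel's formula now gives $u(t_1+2n^2,\cdot)\ge\alpha_n$ on $B_n(x_1)$. Here $\alpha_n\le\frac12$ is a positive constant if $d=1$, and a constant multiple of $n^{1-d}\log n$ if $d\ge2$. In both cases
\[
\lim_{n\to\infty}n^2\inf_{u\in[\alpha_n/2,1/2]}\frac{f_0(u)}u=\infty.
\]
So for a large $n$ we can use \eqref{bump} with $R=n$, $\gamma\equiv x_1$, and $\lambda$ growing from $\alpha_n$ to $\frac12$. This produces ignition after a time that depends only on $n$, and the claim follows.

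{\it Step 2: each warm point has a predecessor.} Let $u$ be the unscaled $u_j$, and let $G_j:=\eps_j^{-1}\{\dist(\cdot,G)\le|\rho_j|\}$. Put $\kappa:=\frac1{2R_0}$ and $k:=\min\{\beta,\frac\kappa{2d}\}$. Take $0<\sigma<\liminf u_j(z_j)$ such that $f\le\frac{k\kappa}2u$ for $u\le\sigma$, and define $C_1$ by $\sigma e^{kC_1}=2e^{M+1}$. Assume that $u(t,x)\ge\sigma$ and $\dist(x,G_j)\ge2(\kappa t+C_1)$. We claim that $u(s,y)\ge\sigma$ at some point with
\begin{equation}\label{pred}
0\le s\le t-1\qquad\text{and}\qquad|y-x|\le\kappa(t-s)+C_1.
\end{equation}
Indeed, $\bar w(s,y):=\sigma e^{-M-1-k\kappa(t-s)}\cosh(k|y-x|)$ satisfies $\bar w_s\ge\Delta\bar w+\frac{k\kappa}2\bar w$. It is at least $1$ when $|y-x|\ge\kappa(t-s)+C_1$, and $\bar w(0,\cdot)\ge u(0,\cdot)$. If the claim failed, we would have $u\le\bar w$ up to time $(t-1)_+$. Then $u(t,x)\le e^M\bar w(t,x)<\sigma$, a contradiction.

{\it Step 3.} Start at $(t,x):=z_j/\eps_j$ and apply Step 2 for as long as possible. Group the resulting steps into blocks of $n$, with $n$ from Step 1 for $\Lambda:=C_1(2+\kappa^{-1})$. By \eqref{pred}, a block of duration at most $C_1n/\kappa$ has length at most $\Lambda n$, so there is ignition near it. Any longer block has average speed at most $2\kappa$. Stop at the first short block, or at the end of the chain. We obtain $(s,y)$ with $|x-y|\le2\kappa(t-s)+O(1)$ that is either an ignition point or lies in $\{0\}\times G_j$.

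By \eqref{one}, points of $\{0\}\times\overline G$ are limits of rescaled ignition points. So along a subsequence, rescaled ignition points converge to some $z'$ with $z\in z'+\overline\cC$. Then \eqref{one} gives $u_j\to1$ locally uniformly on $z+\cC$ along it. Every subsequence has such a further subsequence, so $z+\cC\subseteq\cI$.
\end{proof}

The lemma shows that $\Sigma+\overline\cC\subseteq\Sigma$. Applying it to $v^{\eps_j}_{e,0,0}$ at $z=0$ and using Theorem \ref{T3}, we also get
\begin{equation}\label{cone}
p\cdot y\le c^*(p)s\qquad\text{for all }(s,y)\in\overline\cC\text{ and }p\in\R^d.
\end{equation}

Call $\{\eps_j\}$ {\it regular} for $\omega$ if $v^{\eps_j}_{e,0,m}\to0$ locally uniformly on $\{t>0,\ x\cdot e>m+c^*(e)t\}$ for all $(e,m)\in Q\times\Q$. Every sequence has a subsequence that is regular for almost all $\omega$. Indeed, by Theorem \ref{T3} and the Borel-Cantelli lemma, there is a subsequence along which, almost surely, the event in that theorem occurs finitely often for each such $(e,m)$ and each rational ball. Lemma \ref{Lnuc} shows that this implies regularity.

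\begin{lemma}\label{Lup}
Let $\{\eps_j\}$ be regular for $\omega$, and let $\{u_j\}$ be a $(G,\beta)$-sequence. Then $\chi_\Sigma$ satisfies the viscosity subsolution condition for \eqref{HJ} at each $z_0=(t_0,x_0)$ with $t_0>0$ and
\begin{equation}\label{tail}
\ell(t_0,x_0-y)<\beta\dist(y,G)\qquad\text{for all }y\notin\overline G.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_\Sigma-\varphi$ have a local maximum at $z_0$. Put $\tau:=\varphi_t(z_0)$ and $p:=-\nabla\varphi(z_0)$, and assume $\tau>c^*(p)$. Then $z_0\in\Sigma$, and
\begin{equation}\label{touch}
p\cdot y\ge\tau s-o(|(s,y)|)\qquad\text{for }z_0-(s,y)\in\Sigma.
\end{equation}
On the other hand, \eqref{cone} gives $p\cdot y<\tau s$ for all $(s,y)\ne0$ with $\ell(s,y)\ge0$. By homogeneity and upper semicontinuity of $\ell$, there is $\kappa>0$ such that $\ell(z_0-z)\le-\kappa|z_0-z|$ for all $z\in\Sigma$ near $z_0$. It follows that $\ell(z_0-z)<0$ for all $z\in\Sigma\setminus\{z_0\}$, since otherwise the segment from $z$ to $z_0$ would lie in $\Sigma$.

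Let $\bar g$ equal $0$ on $\Sigma$, $-\beta\dist(y,G)$ at the other points $(0,y)$, and $-\infty$ elsewhere. The function $\bar g(z)+\ell(z_0-z)$ is upper semicontinuous and tends to $-\infty$ at infinity. By the above and \eqref{tail}, it is negative for $z\ne z_0$. So with $K:=3M/\kappa$, we have for all small $h>0$,
\begin{equation}\label{far}
\sup_{|z-z_0|\ge Kh}[\bar g(z)+\ell(z_0-z)]\le-3Mh.
\end{equation}

Let $\Sigma_h:=\Sigma\cap\overline{B_{Kh}(z_0)}\cap\{t\le t_0-h\}$. By \eqref{touch}, there are $e\in Q$ and $c>c^*(e)$ such that for small $h$, each $z_0-(s,y)\in\Sigma_h$ satisfies $y\cdot e\ge cs$. If $p\ne0$, take $c\in(c^*(p/|p|),\tau/|p|)$ and $e$ close to $p/|p|$. If $p=0$, then $\Sigma_h$ is empty. Fix such an $h$ with $Kh<t_0$, pick $m\in\Q$ with
\[
0<x_0\cdot e-m-c^*(e)t_0<(c-c^*(e))h,
\]
and let $v_j:=v^{\eps_j}_{e,0,m}$. Then $v_j\to1$ uniformly near $\Sigma_h$ by admissibility, and $v_j\to0$ uniformly near $z_0$ by regularity.

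Let $\delta:=Mh/t_0$, take $\sigma$ from Definition \ref{Dm}, and put
\[
w_j:=\exp\big(-[\delta t+M(t-t_0+h)_+]/\eps_j\big)(u_j-v_j).
\]
This function solves a linear equation as in Lemma \ref{Llap}. Where $w_j>0$, its potential is at most $a$, except on the set $\{t\le t_0-h,\ u_j>\sigma,\ v_j<1-\sigma\}$. For $t>0$, let $h_j$ be $M$ times the characteristic function of this set, and let $h_j(0,\cdot):=u_j(0,\cdot)$. Then $g\le\bar g$, and $g=-\infty$ on $B_{Kh}(z_0)$. Lemma \ref{Llap} and \eqref{far} yield
\[
\ls\eps_j\log(u_j-v_j)_+(z_0)\le\delta t_0+Mh-3Mh<0.
\]
So $u_j\to0$ uniformly near $z_0$, which contradicts $z_0\in\Sigma$.
\end{proof}

We next remove the need for subsequences.

\begin{lemma}\label{Las}
For almost all $\omega$, every sequence $\eps_j\to0$ is regular.
\end{lemma}

\begin{proof}
Fix $e\in Q$ and $c'>c>c^*(e)$. The concave function $r\mapsto\max_{q\cdot e=r}\ell(1,q)$ is negative for $r>c^*(e)$ by \eqref{cone}, and it is non-negative somewhere by \eqref{top}. Its supporting line at $c$ provides $\beta>0$ such that
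\begin{equation}\label{supp}
\ell(s,y)\le\beta(cs-y\cdot e)\qquad\text{for all }(s,y).
\end{equation}
Let $\bar v^\eps_m$ solve \eqref{eqe} with initial value $\min\{1,e^{-\beta(x\cdot e-m)/\eps}\}$. By \eqref{exp},
\begin{equation}\label{crude}
\bar v^\eps_m(t,x)\le2d\exp\big([N(1+\beta^2)t-\beta(x\cdot e-m)]/\eps\big).
\end{equation}
Define
\[
\bar E_T:=\big\{\bar v^1_m(T,x)\le\tfrac12e^{-\beta(x\cdot e-m-c'T)}\text{ for all }m\in\R\text{ and }x\in B_{dT}\big\}.
\]

{\it Step 1: $\PP[\bar E_T]\to1$.} It suffices to show that $\omega\in\bar E_{1/\eps_j}$ for large $j$ whenever $\{\eps_j\}$ is regular for $\omega$. By passing to subsequences, we only need to consider $u_j:=\bar v^{\eps_j}_{m_j}$ with $m_j\to m\in[-\infty,\infty]$. Fix $\delta\in(0,\beta(c'-c))$ and the corresponding $\sigma$. We claim that locally uniformly,
\begin{equation}\label{loc}
u_j(t,x)>\sigma\quad\Longrightarrow\quad x\cdot e\le m_j+ct+o(1).
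\end{equation}
This is trivial if $m=\infty$, and it follows from \eqref{crude} if $m=-\infty$. If $m$ is finite, then $\{u_j\}$ is a $(\{x\cdot e<m\},\beta)$-sequence. By \eqref{supp}, condition \eqref{tail} holds outside $P:=\{x\cdot e\le m+ct\}$. Both $\chi_P$ and $1+\lambda(m+ct-x\cdot e)$, with $\lambda>0$, solve
\[
U_t=c^*(-\nabla U)+(c-c^*(e))|\nabla U|.
\]
So $\chi_{\Sigma\cup P}$ is a subsolution of this equation by Lemma \ref{Lup}. Local comparison with small $\lambda$ gives $\Sigma\subseteq P$, which proves \eqref{loc}.

Apply Lemma \ref{Llap} to $w_j:=e^{-(\beta m_j+\delta t)/\eps_j}u_j$, with $h_j:=Mw_j\chi_{\{u_j>\sigma\}}$ for $t>0$ and $h_j(0,\cdot):=w_j(0,\cdot)$. The growth condition holds by \eqref{crude}, and $g(t,x)\le\beta(ct-x\cdot e)$ by \eqref{loc}. Using \eqref{supp}, we get $\ls\eps_j\log w_j(1,x)\le\beta(c-x\cdot e)$. As $\delta<\beta(c'-c)$, this is the required bound.

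{\it Step 2: iteration.} Let $T\ge1$, $u:=v^1_{e,0,m/\eps}$, and $\mu_i(x):=x\cdot e+\beta^{-1}\log u(iT,x)$. Then $\mu_0\le m/\eps$, and each $\mu_i$ is bounded above by \eqref{crude}. Given $R>0$, $i\ge1$, and $x$, let
\[
\bar\mu:=\sup_y\,[\mu_{i-1}(y)-(|y-x|-RT)_+].
\]
Considering $|y-x|\le RT$ and $|y-x|>RT$ separately, we see that
\[
u((i-1)T,y)\le\min\{1,e^{-\beta(y\cdot e-\bar\mu)}\}+e^{-\beta(x\cdot e-\bar\mu)-RT+(2\beta+1)|y-x|}.
\]
We estimate the effect of the last term by \eqref{exp}. The solution that starts from the first term is controlled by a shift of $\bar E_T$, or else by \eqref{crude}. So there are $R$ and $C_2\ge1$, independent of $T$, such that
\[
\mu_i(x)\le\bar\mu+\big(c'+C_2\,\xi_{i,\lfloor x/T\rfloor}\big)T,
\]
where $\xi$ is defined from $\bar E_T$. Take any $\delta'\in(0,1/C_2)$. By Step 1, we can fix $T$ such that Lemma \ref{Lpath} applies with $(R+d,\delta')$. Iterating the last inequality, we find that almost surely,
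\[
\mu_n(x)\le m/\eps+(c'+C_2\delta')nT\qquad\text{for all large $n$ and }|x|\le n^2T/2,
\]
uniformly in $m$ and $\eps$. Intermediate times are handled by \eqref{exp}. Thus $v^\eps_{e,0,m}\to0$ locally uniformly on $\{t>0,\ x\cdot e>m+(c'+C_2\delta')t\}$. Now let $\delta'\to0$ and then $c'\to c^*(e)$ along sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\omega$ be as in Lemma \ref{Las}. It suffices to consider sequences $\eps_j\to0$ along which $y_{\eps_j}$ converges, and after translating $G$ we may assume that the limit is $0$. Then $u_j:=u^{\eps_j}$ is a $(G,\infty)$-sequence. Lemma \ref{Llow} with $\Phi=U$ gives $\Theta^G\subseteq\cI$. Condition \eqref{tail} holds everywhere, so $\chi_\Sigma$ is a subsolution of \eqref{HJ} with initial value $\chi_{\overline G}$. Local comparison with $1+\lambda U$ for small $\lambda>0$ gives $\Sigma\subseteq\{U\ge0\}$.

It remains to show that $\{U\ge0\}\subseteq\overline{\Theta^G}$. Pick $(1,q)\in\cC$. By \eqref{cone}, $U_0(x-tq')$ is a subsolution of \eqref{HJ} for all $q'$ near $q$. Hence $U(s,\cdot+sq)>\min\{U_0,0\}$ everywhere, for each $s>0$. The function $\min\{U,0\}$ is a supersolution. So local comparison gives $U(t+s,x+sq)>0$ whenever $U(t,x)\ge0$, and we let $s\to0$.
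\end{proof}

{\it Remark.} If $f\le au$ and (a) holds, then Lemma \ref{Llap} applies to $u_j$ with $h_j=0$ for $t>0$. Together with Lemma \ref{Lnuc}, this identifies the limit as $\chi_{G+t\mathcal S}$ with $\mathcal S:=\{q:\ell(1,q)>0\}$. This argument only needs $(A,b,a)$ to be stationary and mixing, $f_0>0$ on $(0,1)$, and $f/u\to a$ uniformly as $u\to0$. So it covers all the reactions in \cite[Theorem 1.3]{ZZ}.

\section{Proof of Theorem \ref{T2}}\label{S5}

Since $p>\frac d{d-2}$, we can fix $\nu<\frac12$ and $\alpha<\nu d$ such that
\begin{equation}\label{alpha}
(\alpha-1)(p-1)>1.
\end{equation}

{\bf The network.} Let $\{t_n\}_{n\in\Z}$ be a stationary renewal process with gaps uniform on $[1,2]$, indexed so that $t_0\le0<t_1$. For $n\in\Z$ and $i\le d$, let $Z_n^i$ be a uniformly random translate of $2\Z$. Join each $y\in Z_n^i$ to one of the two points of $Z^i_{n+1}$ adjacent to $y+10\delta_{i1}$, chosen by a fair coin. All these choices are independent.

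The points of $Z_n^1\times\dots\times Z_n^d$ are the {\it sites} at time $t_n$. Applying the above rule in each coordinate joins every site to a site at time $t_{n+1}$. The corresponding space-time segment over $(t_n,t_{n+1}]$ is an {\it edge}, and concatenations of edges are {\it tracks}. Their speed is at most $W:=10+2\sqrt d$. At most $2^d$ edges end at any site, and they stay within $2\sqrt d$ of each other. Simultaneous edges with different terminal sites stay at distance at least $2$.

A point of $Z^i_n$ has {\it age at least $m$} if it can be reached from $Z_{n-m}^i$. Condition on all $t_n$ and $Z_n^i$. Each coordinate is then a system of coalescing simple random walks. The probability of age at least $m$ equals the probability that two neighboring walks have not met after $m$ steps, so it is at most $Cm^{-1/2}$. Paths that end at distinct points of $Z_n^i$ use disjoint sets of coins. The van den Berg-Kesten-Reimer inequality \cite{Rei} bounds the probability of disjoint occurrence in a finite product space by the product of the probabilities. Hence $k$ given points of $Z_n^i$ all have age at least $m$ with probability at most $(Cm^{-1/2})^k$.

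Let $k$ be a large integer. For $j\ge0$, call $(t,x)$ {\it $j$-bad} if for some $i$, and some $n$ with $|t_n-t|\le2^{j+1}$, an interval of length $2^{\nu j}$ contains $k$ points of $Z_n^i\cap[x_i-2^{j+2},x_i+2^{j+2}]$ of age at least $2^j/(4W)$. A space-time cube of side $2^j$ contains a $j$-bad point with conditional probability at most
\[
p_j:=C4^j\big(C2^{(\nu-1/2)j}\big)^k/k!,
\]
and this event depends only on coins within time $C2^j$ of the cube.

A jump from $(t-s,y)$ to $(t,x)$, with $s>0$, is {\it slow} if $|x-y|\le2s$. It is {\it fast} if $|x-y|\le Ws$ and $(t,x)$ is $j$-bad for some $j$ with $s\le2^{j+1}$. Let $\cB$ consist of $\{t\ge0,\ x_1\le1+2t\}$ and all points reachable from this set by finitely many slow or fast jumps.

\begin{lemma}\label{LB}
If $k$ is large enough, then $\cB\cap\cO$ is almost surely bounded.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large integer, and pick $k$ such that $p_j\le\Lambda^{-d-2}2^{-(2d+3)j}$ for all $j$. Constants below do not depend on $\Lambda$ or $k$. Let $T=2^J$ be large, and consider $W$-Lipschitz paths $[0,T]\to B_{(W+1)T}$. With probability at least $1-C2^{-J/3}$, this region has no $j$-bad points with $j>J/3$.

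Let $j\le J/3$ and $n:=T/(\Lambda4^j)\ge T^{1/3}/\Lambda$. Split $[0,T]$ into intervals of length $2^j$. Record the position of a path with accuracy $\Lambda4^j$ at the times in $\Lambda4^j\Z$. There are at most $C^n$ possible records. During each interval, a record confines the path to $C(\Lambda2^j)^d$ cubes of side $2^j$. These contain a $j$-bad point with probability at most $(\Lambda2^j)^{-1}$.

For a fixed record, let $X$ count the intervals for which this happens, so that $\E X\le n$. These events split into $C$ families of independent ones, and H\"older's inequality gives $\E e^{X/C}\le e^{Cn}$. So with probability at least $1-e^{-n}$, we have $X\le Cn$ for all records. By the Borel-Cantelli lemma, almost surely all these bounds hold for all large $J$.

Now take a chain of jumps that ends at $(t,x)\in\cB\cap([0,T]\times B_T)$. Its fast jumps of scale $j$ that end in one interval have total duration at most $3\cdot2^j$. So all its fast jumps have total duration at most $\sum_jC2^jT/(\Lambda4^j)\le CT/\Lambda$. Hence $x_1\le1+2t+CT/\Lambda$. If $(t,x)\in\cO$, we can take $T\in[6t,12t)$. For large $\Lambda$ and $t$, this contradicts $x_1>3t$.
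\end{proof}

We fix this $k$. Call an edge {\it hot} if some track that ends at its terminal site comes, at some time, within spatial distance $1$ of a point of $\cB$. Successors of hot edges are hot, and hot edges stay at distance at least $2$ from all other edges.

\begin{lemma}\label{Lsp}
There is $s_0$ such that the following holds if $(t,x)\notin\cB$ and $s_0\le s\le t$. Consider the hot edges that are within distance $s$ of $x$ at time $t-s$. Then any cube of side $(s/2)^\nu$ contains at most $k^d$ of their terminal sites.
\end{lemma}

\begin{proof}
For each such edge, choose a point $(t-s',y)\in\cB$ that makes it hot. Then $s'\ge s-2$. There is no slow jump from this point to $(t,x)$, so
\[
2s'<|x-y|\le s+W|s'-s|+1+2\sqrt d.
\]
If $s_0$ is large, this forces $s'-s\ge s'/(2W)$ and $|x-y|\le Ws'$. Let the smallest $s'$ lie in $[2^j,2^{j+1})$, so that $s<2^{j+1}$. There is no fast jump from $\cB$ to $(t,x)$ either, so $(t,x)$ is not $j$-bad. All coordinates of the terminal sites have age at least $2^j/(4W)$, and the claim follows.
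\end{proof}

{\bf The reaction.} Dilate the network and $\cB$ by a large factor $L$ in space and time, keeping their names. Speeds and $\cO$ are unchanged. The {\it tube} of an edge is the set of points within spatial distance $1$ of it. Let $\mathcal T$ be the union of all tubes, and put
\[
g(z):=L^{-d}+K\min\{1,\,2(W+1)\dist(z,\mathcal T^c)\}.
\]
Then $g\ge K$ within spatial distance $1/W$ of any track that started at least one time unit earlier. Choose $\vartheta$ so that $f_1>0$ on $[\vartheta\theta,\theta]$. Then choose $K\ge1$, independent of $L$, so that \eqref{bump} with $\lambda\equiv\theta$ and $R=1/W$ is a subsolution along such tracks $\gamma$.

The field $g$ is Lipschitz and stationary, and $g(t,\cdot)$ depends only on the edges present during $[t-1,t+1]$. Given $\{t_n\}$, its past and its distant future use independent lattices and coins. The forward recurrence time of $\{t_n\}$ is a Markov process satisfying Doeblin's condition. Hence $\phi$ decays exponentially.

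{\bf The lower bound.} The spatial increments of a track are independent and uniform on $L(10e_1+(-2,2)^d)$, and the time gaps have mean $\frac32L$. By Hoeffding's inequality and the Borel-Cantelli lemma, the following holds almost surely as $T\to\infty$. All tracks that start in $B_{T^2}$ at the renewal time with index $-1$ stay within $o(T)$ of lines with velocity $\frac{20}3e_1$ through their starting points, up to time $T$. For $(t,x)\in\cO$, the point $x-\frac{20}3te_1$ has a negative first coordinate. So for small $\eps$, the ball $B/\eps$ is crossed by such a track that lies in $\{x_1<-1\}$ at time $0$. Our subsolution gives $u\ge\theta$ on that track, so $\sup_Bu^\eps\ge\theta$.

{\bf The upper bound.} Let $\mathcal H$ be the set of points within spatial distance $L$ of a hot edge. Call $(t,x)$ {\it cold} if $t>0$ and $(t,x)\notin\cB\cup\mathcal H$. Only tubes of hot edges meet $\cB\cup\mathcal H$. Let $F_0:=g\chi_{\cB\cup\mathcal H}$ for $t>0$, let $F_0:=2\chi_{\{x_1<0\}}$ for $t\in[-1,0]$, and let $F_0:=0$ for $t<-1$. For any $F\ge0$ and $z=(t,x)$, write
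\[
P_F(z,s):=\big(e^{s\Delta}F(t-s,\cdot)\big)(x).
\]
We claim that with $C$ independent of $L$,
\begin{equation}\label{hot}
P_{F_0}(z,s)\le C(L+s)^{-\nu d}\qquad\text{for all cold $z$ and all }s>0.
\end{equation}
If $s\ge t$, this holds because $P_{F_0}(z,s)\le2e^{s-x_1}\chi_{\{s\le t+1\}}$ and $x_1>L+2t$. For $s<t$ there are three cases.
\begin{itemize}
\item If $s\le L/(2W)$, then the hot edges at time $t-s$ are at distance at least $L/2$ from $x$. So $P_{F_0}\le L^{-d}+Ce^{-L/C}$.
\item If $L/(2W)\le s\le L^2$, we use that each cube of side $L$ meets at most $C$ tubes at any time. So $P_{F_0}\le L^{-d}+Cs^{-d/2}$.
\item If $s\ge L^2$, the complement of $B_{s/2}(x)$ contributes at most $Ce^{-s/C}$. This ball misses $\cB$ at time $t-s$. Each hot edge accounts for mass at most $C$ of $F_0(t-s,\cdot)$, located within $CL\le C\sqrt s$ of its terminal site. By Lemma \ref{Lsp}, each cube of side $\sqrt s$ contains at most $Cs^{(1/2-\nu)d}$ of the relevant sites. So $P_{F_0}\le Cs^{-\nu d}$.
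\end{itemize}
This proves \eqref{hot}. Now define inductively
\[
w_n(z):=\int_0^\infty P_{F_n}(z,s)\,ds,\qquad F_{n+1}:=F_0+g\min\{1,w_n\}^p\chi_{\{\text{cold points}\}}.
\]
These sequences increase to some $w$ and $F$. We have $w(0,\cdot)\ge\chi_{\{x_1<0\}}$, and $w_t-\Delta w=F\ge g\min\{1,w\}^p$ for $t>0$. Hence $u\le w$.

We show by induction that for a small $\delta>0$ and a large $L$,
\begin{equation}\label{ind}
P_{F_n}(z,s)\le\delta(1+s)^{-\alpha}\qquad\text{for all cold $z$ and all }s>0.
\end{equation}
Assume this for some $n$. At each cold $z'$ we then have
\begin{align*}
w_n(z')^p&=p\int_0^\infty\Big(\int_\tau^\infty P_{F_n}(z',r)\,dr\Big)^{p-1}P_{F_n}(z',\tau)\,d\tau\\
&\le C\delta^{p-1}\int_0^\infty(1+\tau)^{-(\alpha-1)(p-1)}P_{F_n}(z',\tau)\,d\tau.
\end{align*}
Using $g\le2K$, the semigroup property, and \eqref{alpha}, we get for cold $z$,
\[
P_{F_{n+1}-F_0}(z,s)\le C\delta^{p-1}\int_0^\infty(1+\tau)^{-(\alpha-1)(p-1)}P_{F_n}(z,s+\tau)\,d\tau\le C\delta^p(1+s)^{-\alpha}.
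\]
Fix $\delta$ with $C\delta^{p-1}\le\frac12$. Since $\alpha<\nu d$, we can then fix $L$ so that the right side of \eqref{hot} is at most $\frac\delta2(1+s)^{-\alpha}$. This gives \eqref{ind} for $n=0$ and closes the induction.

It follows that for cold $(t,x)$ and $s\le t$,
\[
\inf_{B_{\sqrt s}(x)}u(t-s,\cdot)\le C\big(e^{s\Delta}w(t-s,\cdot)\big)(x)=C\int_s^\infty P_F((t,x),\tau)\,d\tau\le Cs^{1-\alpha}.
\]
By Lemma \ref{LB}, the center of $B/\eps$ is not in $\cB$ when $\eps$ is small. Lemma \ref{Lsp} with a large fixed $s$ then provides a cold point at a bounded distance from this center. Hence $\limsup_{\eps\to0}\inf_Bu^\eps\le Cs^{1-\alpha}$ for each $s>0$. Since $\alpha>1$, letting $s\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AG} M. Alfaro and T. Giletti, {\it Asymptotic analysis of a monostable equation in periodic media}, Tamkang J. Math. 47 (2016).
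\bibitem{AC} S. Armstrong and P. Cardaliaguet, {\it Stochastic homogenization of quasilinear Hamilton-Jacobi equations and geometric motions}, J. Eur. Math. Soc. 20 (2018).
\bibitem{AW} D. G. Aronson and H. F. Weinberger, {\it Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978).
\bibitem{Bar} G. Barles, {\it Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}, Springer, 1994.
\bibitem{BS} G. Barles and P. E. Souganidis, {\it A new approach to front propagation problems: theory and applications}, Arch. Ration. Mech. Anal. 141 (1998).
\bibitem{CDRRS} D. Campos, A. Drewitz, A. F. Ram\'irez, F. Rassoul-Agha, and T. Sepp\"al\"ainen, {\it Level 1 quenched large deviation principle for random walk in dynamic random environment}, arXiv:1105.5726.
\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin, and H. Kesten, {\it Greedy lattice animals I: upper bounds}, Ann. Appl. Probab. 3 (1993).
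\bibitem{Fuj} H. Fujita, {\it On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966).
\bibitem{GG} J. Gravner and D. Griffeath, {\it Random growth models with polygonal shapes}, Ann. Probab. 34 (2006).
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, {\it Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{Kin} J. F. C. Kingman, {\it The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B 30 (1968).
\bibitem{KV} E. Kosygina and S. R. S. Varadhan, {\it Homogenization of Hamilton-Jacobi-Bellman equations with respect to time-space shifts in a stationary ergodic medium}, Comm. Pure Appl. Math. 61 (2008).
\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LZ} J. Lin and A. Zlato\v s, {\it Stochastic homogenization for reaction-diffusion equations}, arXiv:1712.09674.
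\bibitem{Mar} J. B. Martin, {\it Linear growth for greedy lattice animals}, Stochastic Process. Appl. 98 (2002).
\bibitem{NX} J. Nolen and J. Xin, {\it Asymptotic spreading of KPP reactive fronts in incompressible space-time random flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{Rei} D. Reimer, {\it Proof of the van den Berg-Kesten conjecture}, Combin. Probab. Comput. 9 (2000).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, {\it Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{ZZign} Y. P. Zhang and A. Zlato\v s, {\it Long time dynamics for combustion in random media}, arXiv:2008.02391.
\bibitem{ZZsub} Y. P. Zhang and A. Zlato\v s, {\it Subadditive theorems in time-dependent environments}, arXiv:2202.07783.
\bibitem{ZZ} Y. P. Zhang and A. Zlato\v s, {\it Homogenization for space-time-dependent KPP reaction-diffusion equations and G-equations}, arXiv:2202.08254.
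\bibitem{Zil} B. Ziliotto, {\it Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a counterexample}, arXiv:1512.06375.
\bibitem{Zwid} A. Zlato\v s, {\it Propagation of reactions in inhomogeneous media}, arXiv:1401.1175.
\bibitem{Zlin} A. Zlato\v s, {\it Virtual linearity for KPP reaction-diffusion equations}, arXiv:2202.07743.
\bibitem{Zper} A. Zlato\v s, {\it Homogenization for time-periodic KPP reactions}, arXiv:2203.15962.
\end{thebibliography}
\end{document}
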